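\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\Fc}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Rc}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{\Large\bf Distribution-constrained optimal stopping:\\ the Monge solution for general rewards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximization of $\E[F(\tau,X_\tau)]$ over the stopping times $\tau$ of a Brownian motion in $\R^d$ that have a prescribed law. Barrier solutions, such as the Root-type solution, are known for one-dimensional rewards with a monotone structure. We show that for general rewards the answer depends on the dimension. If $d\ge2$, a generic reward of class $C^\gamma$, $\gamma<2$, has the following property: for every target law, the optimizer is unique among randomized stopping times and is the hitting time of a closed set. If $d=1$, this fails for every nonzero continuous reward $F(x)$ that vanishes at infinity. We also give an explicit twist condition, valid in all dimensions. For a maximum of finitely many affine functions it asks that no three slopes be collinear, and this cannot be dropped.
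\end{abstract}

\section{Introduction}

Let $X$ be a Brownian motion in $\R^d$ and let $\mu$ be a law on the half-line. In \emph{distribution-constrained optimal stopping} one maximizes
\[
\E[F(\tau,X_\tau)]
\]
over the stopping times $\tau$ whose law is $\mu$.

Bayraktar and Miller \cite{BM} posed this problem in order to price an option when the law of the realized variance is known, and treated atomic $\mu$ by dynamic programming. K\"allblad \cite{K} removed the restriction on $\mu$. Beiglb\"ock et al.\ \cite{BEES} adapted the transport approach to Skorokhod embedding \cite{BCH}. They proved that an optimizer exists among \emph{randomized} stopping times, and they derived from a monotonicity principle that for several rewards it is the hitting time of a barrier.

Two of these barrier solutions have since been studied in detail. Deng and Huang \cite{DH} consider $d=1$ and rewards for which $(\partial_t+\frac12\partial_{xx})F$ is non-decreasing in $x$. The optimizer is then the \emph{Root-type solution} $\inf\{t>0:X_t\le b(t)\}$, which also solves the inverse first-passage problem \cite{A,CCCS,EJ}, and they extend it to several ordered stopping times. Deng and Zhang \cite{DZ} treat the running maximum.

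In all these cases the reward is monotone along one real state variable. This leaves the basic structural question of the subject unanswered. Is the optimizer unique, and is it a hitting time, when there is no such monotonicity? In the language of optimal transport, the Kantorovich problem is solved and one asks for the analogue of Brenier's theorem \cite{Br}. For Skorokhod embedding, results of this kind are due to Ghoussoub, Kim and Palmer \cite{GKP}. We know of none for a constraint on the time.

The difficulty lies in ties. The constraint produces a Lagrange multiplier $\psi(t)$, and every optimizer solves the free stopping problem with reward $F-\psi$. One has to show that this problem is never indifferent between stopping and continuing. The function $\psi$ is selected by $\mu$. It can be very irregular, and it may be selected precisely so as to create indifference. An argument that works for most $\psi$ is therefore of no use.

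Our first main contribution is a dichotomy in the dimension. When $d\ge2$, a generic reward has a unique optimizer of hitting type for \emph{all} target laws at once (Theorem~\ref{thm:generic}). When $d=1$, every nonzero continuous reward $F(x)$ vanishing at infinity has a target law for which no optimizer is a hitting time (Theorem~\ref{thm:one}).

Our second main contribution is a twist condition that can be checked on a given reward, in any dimension (Theorem~\ref{thm:twist}). It covers calls, best-of options and smooth norms.

Both positive results come from one observation. Along optimal paths, the gradient of the dual value function is a martingale and its Hessian is a matrix-valued supermartingale. The second fact provides enough regularity to show that the gradient cannot hit a given point while the Hessian has rank at least two. No regularity of $\psi$ or of the free boundary is needed.

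\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:main} contains the formulation and the results. Theorem~\ref{thm:generic} is proved in Section~\ref{sec:generic}, and the other two theorems in Section~\ref{sec:other}. The appendices contain the duality theory and two lemmas of stochastic calculus.

\subsection{Notations}

The Brownian motion $X$ starts from $0$, $(\Fc_t)$ is its augmented natural filtration, and $(P_t)$ is the heat semigroup, acting in $x$. We write $\TT$ for the set of $(\Fc_t)$-stopping times with finite mean, and call its elements \emph{pure}. A \emph{randomized} stopping time is a stopping time with finite mean for some larger filtration in which $X$ is still a Brownian motion. Two of them are identified if the pairs $(X,\tau)$ have the same law. We use two standard facts \cite{BC,BEES}.
\begin{itemize}
\item[(R1)] For each randomized $\tau$ there is a non-decreasing family $(\tau^u)_{0<u<1}$ in $\TT$ such that $(X,\tau)$ has the law of $(X,\tau^U)$, with $U$ uniform and independent of $X$.
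\item[(R2)] The laws of $(X,\tau)$ form a convex set. A sequence with bounded means has a subsequence converging weakly on $C(\R_+;\R^d)\times\R_+$ to a randomized stopping time.
\end{itemize}

Let $\Mc$ be the set of probability measures on $[0,\infty)$ with finite mean. A \emph{reward} is a uniformly continuous function $F:\R_+\times\R^d\to\R$, possibly independent of $t$. A function of $(t,x)$ is \emph{$M$-semiconvex} if it becomes convex in $x$ after adding $M|x|^2/2$. Gradients, Hessians, subdifferentials and convex conjugates $f^*$ are taken in $x$. We put $\delta^2_hf(x)=f(x+h)+f(x-h)-2f(x)$.

\section{Distribution-constrained optimal stopping: the Monge solution}\label{sec:main}

\subsection{Formulation of the problem}

For a reward $F$ and $\mu\in\Mc$, set
\[
v(F,\mu):=\sup\bigl\{\E[F(\tau,X_\tau)]:\ \tau\text{ randomized},\ \tau\sim\mu\bigr\}.
\]
A randomized stopping time attaining the supremum is an \emph{optimizer of $(F,\mu)$}. One always exists (Proposition~\ref{prop:dual}).

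\begin{definition}
The reward $F$ has the \emph{Monge property} if, for every $\mu\in\Mc$ with $\mu(\{0\})=0$, the optimizer of $(F,\mu)$ is unique and equals
\[
\inf\{t>0:(t,X_t)\in\Rc\}
\]
for some closed set $\Rc\subset\R_+\times\R^d$.
\end{definition}

The target law may have atoms, gaps and a singular part. An atom at $0$ is excluded because $X_0$ is deterministic.

\subsection{Generic rewards and the role of the dimension}

For $0\le\gamma<2$, let $\mathcal C^\gamma$ be the closure of $C_c^\infty(\R^d)$ in the H\"older norm $C^\gamma$. In particular $\mathcal C^0=C_0(\R^d)$.

\begin{theorem}\label{thm:generic}
Let $d\ge2$ and $0\le\gamma<2$. Let $\mathcal E$ be either $\mathcal C^\gamma$ or the space $C_0(\R_+;\mathcal C^\gamma)$ of time-dependent rewards. Then the rewards in $\mathcal E$ with the Monge property contain a dense $G_\delta$ subset of $\mathcal E$.
\end{theorem}

\begin{theorem}\label{thm:one}
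Let $d=1$ and $F\in C_0(\R)$, $F\not\equiv0$. There is a law $\mu$ supported in $[1,2]\cup\{3\}$ such that no optimizer of $(F,\mu)$ is the hitting time of a closed set.
\end{theorem}

\begin{remark}
Suppose that $\mu$ requires paths to be stopped slowly, and that it is best to stop them near a given point. In the plane this can be done with a very small disc. On the line even a single point absorbs too much mass, and one has to stop at a rate proportional to local time. Such rules are known from time-inconsistent stopping \cite{BCL}. The Root-type solution escapes Theorem~\ref{thm:one} because a function with monotone second derivative is constant or unbounded.
\end{remark}

\begin{remark}
For a \emph{fixed} $\mu$, generic uniqueness of the law of $(\tau,X_\tau)$ follows from convexity in the manner of Ma\~n\'e \cite{Ma}; see \cite{BeCo} for finite-dimensional families. That argument works equally well for $d=1$, so it cannot give Theorem~\ref{thm:generic}, where one exceptional set serves all target laws.
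\end{remark}

\subsection{An explicit twist condition}

\begin{definition}
A closed set $S\subset\R^d$ is \emph{twisted} if no three of its points are collinear and all but countably many of its points are extreme in its convex hull.
\end{definition}

\begin{theorem}\label{thm:twist}
Let $d\ge1$.
\begin{enumerate}
\item[(i)] Let $F$ be an $M$-semiconvex reward, $M\ge0$, and put $G=F+M|x|^2/2$. Suppose that no $G(t,\cdot)$ is affine, and that $\nabla G$ belongs to a twisted set $S$ wherever it exists. Then $F$ has the Monge property. Moreover, $\Rc$ can be chosen so that each time section is a union of closed convex sets, one for each point of $S$.
\item[(ii)] If a set $S\subset\R^d$ contains three collinear points, then some maximum of three affine functions with slopes in $S$ does not have the Monge property.
\end{enumerate}
\end{theorem}

\begin{example}
Part (i) applies to $F(t,x)=\max_{j\le n}(a_j(t)+p_j\cdot x)$ when $n\ge2$, the $a_j$ are uniformly continuous, and the $p_j$ are distinct with no three on a line. This includes the call $(x-k)^+$, the best-of call $\max_i(x_i-k_i)^+$, and the $\ell^1$ and $\ell^\infty$ norms. For $d\ge2$ the $p_j$ need not be in convex position. Part (i) also applies to every norm that is differentiable away from the origin, since its gradients lie on a strictly convex sphere.
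\end{example}

\begin{remark}[Related ideas]
A dual formulation is suggested in \cite[Remark 3.8]{BEES}, and deterministic transfers $\psi$ are used in \cite{KS,DZ}. Comparing gradients of the value function at two optimal times is the usual step in Brenier-type theorems, and it appears for Brownian stopping in \cite{GKP}. Convex stopping regions for piecewise affine rewards go back to \cite{ABG}. In analytic terms, ties occur at singular points of an obstacle problem, and these are classified by the rank of a Hessian \cite{Ca}. Our supermartingale is a probabilistic relative of the constant rank theorem \cite{CF}.
\end{remark}

\begin{remark}[Scope]
We do not know whether Theorem~\ref{thm:generic} holds for $\gamma\ge2$. We also do not treat several ordered stopping times as in \cite{DH}. The obstacle at each stage then contains the value function of the next stage, and Proposition~\ref{prop:key} no longer applies directly.
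\end{remark}

\section{Proof of Theorem~\ref{thm:generic}}\label{sec:generic}

We first reduce the Monge property to the absence of ties. We then show that a tie confines the gradient of the reward to a line. This gives a uniform bound on the amount of randomization for a dense family of rewards, and Baire's theorem completes the proof.

\subsection{Useful lemmas}

Let $\omega_0$ be a concave modulus of continuity with $|F(t,x)-F(s,y)|\le\omega_0(|t-s|+|x-y|)$, and set $\omega(h)=\E[\omega_0(h+|X_h|)]$. Both moduli grow at most linearly.

A \emph{dual function} is a map $W:\R_+\times\R^d\to[-\infty,\infty)$ with $W(0,0)=0$ such that each $W(t,\cdot)$ is identically $-\infty$ or has modulus $\omega_0$, and
\[
W(s,\cdot)\ge P_{t-s}W(t,\cdot),\qquad s<t.
\]
Its \emph{price} is $\psi(t):=\sup_x\,(F-W)(t,x)\in(-\infty,\infty]$. For $s<t$ the definitions give
\begin{equation}\label{eq:mono}
W(t,x)\le W(s,x)+\omega(t-s),\qquad \psi(s)\le\psi(t)+\omega(t-s),\qquad \psi(t)\ge\E[F(t,X_t)].
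\end{equation}
Hence $I:=\{t:W(t,\cdot)\text{ is finite}\}$ is an interval containing $0$, and $W$ has one-sided limits in time. We write $W_+(t,x):=\lim_{s\downarrow t}W(s,x)\le W(t,x)$.

The next three statements are proved in Appendix~\ref{app:dual}.

\begin{lemma}\label{lem:os}
Let $\rho\le\sigma$ belong to $\TT$, with $\sigma\in I$ a.s., and let $h\in\R^d$. Then
\[
\E[W(\sigma,X_\sigma+h)\mid\Fc_\rho]\le W_+(\rho,X_\rho+h)\qquad\text{on }\{\rho<\sigma\}.
\]
\end{lemma}

Taking $\rho=0$ and using $F\le W+\psi$, we obtain
\begin{equation}\label{eq:weak}
\E[F(\tau,X_\tau)]\le\E[\psi(\tau)]
\end{equation}
for pure $\tau$, and then for randomized $\tau$ by (R1). We call $\tau\in\TT$ \emph{calibrated} if equality holds. In that case
\begin{equation}\label{eq:cal}
W(\tau,X_\tau)=F(\tau,X_\tau)-\psi(\tau),\qquad
\bigl(W(t\wedge\tau,X_{t\wedge\tau})\bigr)_{0\le t\le\infty}\text{ is a martingale}.
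\end{equation}

\begin{proposition}\label{prop:dual}
For every reward $F$ and $\mu\in\Mc$ there are an optimizer and a dual function $W$, left-continuous in $t$, with $\int\psi\,d\mu=v(F,\mu)$. If $F$ is $L$-Lipschitz in $x$, or $M$-semiconvex, or both, then $W$ can be chosen with the same properties.
\end{proposition}

We call such a $W$ \emph{optimal}. By \eqref{eq:weak}, if $\tau$ is an optimizer and $W$ is optimal, then $\tau^u$ is calibrated for almost every $u$. By Blumenthal's law, each $\tau^u$ is a.s.\ zero or a.s.\ positive.

\begin{lemma}\label{lem:stab}
Let $F_n\to F$ pointwise, where the rewards $F_n$ are uniformly bounded and have a common modulus of continuity. Let $\tau_n$ be an optimizer of $(F_n,\mu_n)$ with $\E[\tau_n]\le k$. Then a subsequence of $(\tau_n)$ converges to an optimizer $\tau$ of $(F,\mu)$ for some $\mu$, and $\E[\tau]\le k$.
\end{lemma}

To measure randomization we define, for $0<a<b<c$,
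\[
\beta_{a,b,c}(\tau):=\E\bigl[\min\{\P(a\le\tau\le b\mid X),\ \P(\tau\ge c\mid X)\}\bigr].
\]
This is the infimum of $\E[\xi(X)\one_{\{a\le\tau\le b\}}+(1-\xi(X))\one_{\{\tau\ge c\}}]$ over continuous $\xi$ with values in $[0,1]$. It is therefore upper semicontinuous for weak convergence.

\begin{lemma}\label{lem:crit}
Suppose that $\beta_{a,b,c}(\tau)=0$ for all rationals $0<a<b<c$, all $\mu\in\Mc$ and all optimizers $\tau$ of $(F,\mu)$. Then $F$ has the Monge property. For any optimal $W$ one can take
\begin{equation}\label{eq:R}
\Rc=\{(t,x):W_+(t,x)\le F(t,x)-\psi(t)\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu(\{0\})=0$. By assumption, the conditional law of an optimizer given $X$ is a Dirac mass, so every optimizer is pure. An equal mixture of two optimizers is again an optimizer, hence pure. The optimizer $\tau$ is therefore unique.

By \eqref{eq:mono} and left-continuity, $W$ is upper semicontinuous, while $W_+$ and $\psi$ are lower semicontinuous. Thus $\Rc$ is closed, and $(\tau,X_\tau)\in\Rc$ by \eqref{eq:cal}. For $\delta>0$ put $\rho=\tau\wedge\inf\{t\ge\delta:(t,X_t)\in\Rc\}$. On $\{\rho<\tau\}$, Lemma~\ref{lem:os} gives
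\[
F(\rho,X_\rho)-\psi(\rho)\ge W_+(\rho,X_\rho)\ge\E[F(\tau,X_\tau)-\psi(\tau)\mid\Fc_\rho].
\]
So $\rho$ is calibrated. By \eqref{eq:weak}, the equal mixture of $\rho$ and $\tau$ is an optimizer for its own law, which has no atom at $0$. This mixture is pure, so $\rho=\tau$. Letting $\delta\downarrow0$ shows that $\tau$ is the hitting time of $\Rc$.
\end{proof}

\subsection{Study of two calibrated stopping times}\label{sec:key}

In this subsection the reward $F$ and the dual function $W$ are $M$-semiconvex. Set
\[
G=F+\tfrac M2|x|^2,\qquad V=W+\tfrac M2(|x|^2-dt),\qquad \psi_M=\psi+\tfrac M2dt.
\]
Here $dt$ is the product of the dimension and the time. The functions $G$ and $V$ are convex in $x$, and $V\ge G-\psi_M$. Since $|X_t+h|^2-dt$ is a martingale, Lemma~\ref{lem:os} and \eqref{eq:cal} hold with $(V,G,\psi_M)$ in place of $(W,F,\psi)$. Jensen's inequality gives $V(s,\cdot)\ge P_{t-s}V(t,\cdot)\ge V(t,\cdot)$ for $s<t$, so $V$ is non-increasing in time.

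Fix a Borel selection $\pi(t,x)\in\partial G(t,x)$ and write $\pi_\sigma=\pi(\sigma,X_\sigma)$. Uniform continuity of $F$ implies $|\pi(t,x)|\le C(1+|x|)$, so $\pi_\sigma\in L^2$ for $\sigma\in\TT$.

\begin{proposition}\label{prop:key}
Let $0<\tau\le\sigma$ be calibrated and let $S_0\subset\R^d$ be countable. Then $\E[\pi_\sigma\mid\Fc_\tau]=\pi_\tau$. Moreover, on $\{\pi_\tau\in S_0\}$, the point $\pi_\sigma$ lies a.s.\ on an $\Fc_\tau$-measurable line through $\pi_\tau$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the gradient.} Let $N_t=\E[\pi_\sigma\mid\Fc_t]$, a continuous martingale. For $h\in\R^d$ put
\begin{equation}\label{eq:B}
B^h_t=V(t\wedge\sigma,X_{t\wedge\sigma}+h)-V(t\wedge\sigma,X_{t\wedge\sigma})-h\cdot N_t,\qquad 0\le t\le\infty.
\end{equation}
The first term is a supermartingale and the other two are martingales. Since $V\ge G-\psi_M$ with equality at $(\sigma,X_\sigma)$,
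\[
B^h_\infty\ge G(\sigma,X_\sigma+h)-G(\sigma,X_\sigma)-h\cdot\pi_\sigma\ge0.
\]
Thus $B^h$ is a nonnegative supermartingale. In particular $N_t\in\partial V(t,X_t)$ a.s.\ on $\{t<\sigma\}$. For fixed $t>0$, the variable $X_t$ has a density, so
\[
N_t=\nabla V(t,X_t)\qquad\text{a.s.\ on }\{t<\sigma\}.
\]
The same argument applies to $\tau$. The continuous martingales $N_t$ and $\E[\pi_\tau\mid\Fc_t]$ therefore agree at all rational $t\in(0,\tau)$. Letting $t\uparrow\tau$ gives $N_\tau=\pi_\tau$, which is the first assertion.

\textbf{Step 2: the Hessian.} By Alexandrov's theorem, a finite convex function has a second-order Taylor expansion at almost every point. For $t>0$ we may thus define
\[
H_t=D^2V(t,X_t)\one_{\{t<\sigma\}},\qquad\text{and then}\qquad
\tfrac12h\cdot H_th=\lim_{\eps\downarrow0}\eps^{-2}B^{\eps h}_t\one_{\{t<\sigma\}}\quad\text{a.s.}
\]
Each process $B^{\eps h}_t\one_{\{t<\sigma\}}$ is a nonnegative supermartingale. By Fatou's lemma, $\E[H_t\mid\Fc_s]\le H_s$ for $0<s<t$, in the order of symmetric matrices. Fatou's lemma applied to $\eps^{-2}\delta^2_{\eps h}V(t,X_t)$ gives $\E[H_t]\le D^2P_tV(t,\cdot)(0)$ for $t\in I\setminus\{0\}$, so $H_t$ is integrable.

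We replace $H$ by its right limits along the rationals. This modifies $H_t$ for at most countably many $t$, up to null sets, and yields a c\`adl\`ag positive semidefinite supermartingale on $(0,\infty)$. Local martingales in $(\Fc_t)$ are continuous, so the Doob--Meyer decomposition shows that $H_t\le H_{t-}$. Lemma~\ref{lem:ident} and the fact that $N$ is constant after $\sigma$ give
\[
dN_t=H_t\,dX_t.
\]

\textbf{Step 3: the rank.} Let $p\in S_0$ and let $\Pi$ be the projection onto two coordinates. Apply Lemma~\ref{lem:polar} to $Y=\Pi(N-p)$ and $K=\Pi H$. A matrix of rank at least two has two independent rows. Hence, almost surely, $H_{t-}$ has rank at most one at every $t>0$ with $N_t\in S_0$. (This is trivial if $d=1$.) Since $0\le H_\tau\le H_{\tau-}$, the matrix $H_\tau$ has rank at most one on $\{\pi_\tau\in S_0\}$.

Let $Q$ be the orthogonal projection onto $\ker H_\tau$. For $s\ge0$, optional sampling gives
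\[
\E[\operatorname{tr}(QH_{\tau+s})\mid\Fc_\tau]\le\operatorname{tr}(QH_\tau)=0.
\]
So $QH_{\tau+s}=0$ a.s., and $Q(\pi_\sigma-\pi_\tau)=\int_\tau^\infty QH_t\,dX_t=0$. This means that $\pi_\sigma-\pi_\tau$ lies in the range of $H_\tau$.
\end{proof}

\subsection{Lattice approximation}

We approximate a smooth reward by one whose convexification either has its gradient in a lattice or is very strongly curved. The second alternative will be unlikely at a calibrated time.

\begin{lemma}\label{lem:lattice}
Let $F$ belong to $C_c^\infty(\R^d)$ or $C_c^\infty(\R_+\times\R^d)$. Let $M\ge1+2\|D^2F\|_\infty$, $\Lambda\ge3M$ and $r>0$. There is a bounded Lipschitz $M$-semiconvex reward $F_r$, of class $C^1$ in $x$ and independent of $t$ if $F$ is, with the following properties.
\begin{enumerate}
\item[(a)] For every $\gamma<2$, $\sup_t\|F_r(t,\cdot)-F(t,\cdot)\|_{C^\gamma}\to0$ as $r\to0$.
\item[(b)] Let $G_r=F_r+M|x|^2/2$. If $\nabla G_r(t,x)\notin r\Z^d$, then $\sum_{i=1}^d\delta^2_{\eps e_i}G_r(t,x)\ge\Lambda\eps^2$ for all sufficiently small $\eps$.
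\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t$ and omit it from the notation. The eigenvalues of the Hessian of $G=F+M|x|^2/2$ lie in $[M/2,3M/2]$. Those of
\[
\Phi(p):=G^*(p)-\frac{|p|^2}{2\Lambda}
\]
therefore lie in $[1/(3M),2/M]$. Let $\widehat\Phi$ be the largest convex function that is at most $\Phi$ on $r\Z^d$. Writing a point as an average of the vertices of its lattice cube, we get $\Phi\le\widehat\Phi\le\Phi+dr^2/M$. Define
\[
G_r=\Bigl(\widehat\Phi+\frac{|\cdot|^2}{2\Lambda}\Bigr)^*,\qquad F_r=G_r-\frac M2|x|^2.
\]
Then $G-dr^2/M\le G_r\le G$, and $G_r$ is convex with $\Lambda$-Lipschitz gradient. So $F_r-F$ is bounded by $dr^2/M$ and has a $2\Lambda$-Lipschitz gradient. Interpolation gives (a). Conjugation and convexification are contractions for the supremum norm, so $F_r$ is also Lipschitz in $t$.

Suppose that $p=\nabla G_r(x)\notin r\Z^d$. As $\Phi$ is superlinear, $p$ is a convex combination $\sum\lambda_jp_j$ of distinct lattice points with all $\lambda_j>0$ and $\widehat\Phi(p)=\sum\lambda_j\Phi(p_j)$. Hence $\widehat\Phi$ is affine near $p$ along some unit vector $e$. Since $x-p/\Lambda\in\partial\widehat\Phi(p)$, for small $|s|$ we have
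\[
G_r^*(p+se)=G_r^*(p)+s\,x\cdot e+\frac{s^2}{2\Lambda}.
\]
Take $s=\Lambda\,e\cdot h$ with $|h|$ small. Then
\[
G_r(x+h)\ge(p+se)\cdot(x+h)-G_r^*(p+se)=G_r(x)+p\cdot h+\tfrac\Lambda2(e\cdot h)^2.
\]
Summing over $h=\pm\eps e_i$ proves (b).
\end{proof}

\begin{lemma}\label{lem:bound}
In the setting of Lemma~\ref{lem:lattice}, let $d\ge2$ and $L=1+\|\nabla F\|_\infty$, and take $r$ so small that $|\nabla F_r|\le L$. For every $\mu\in\Mc$ and every optimizer $\tau$ of $(F_r,\mu)$,
\begin{equation}\label{eq:bound}
\beta_{a,b,c}(\tau)^2\le\frac{d\,(M+L\sqrt{2/a})}{\Lambda}+\frac{4L^2}{M^2(c-b)}.
\end{equation}
\end{lemma}

\begin{proof}
Choose an optimal $W$ that is $L$-Lipschitz and $M$-semiconvex. We use the notation of Section~\ref{sec:key} for the reward $F_r$, so that $\pi=Mx+\nabla F_r$. Let $0<\rho\le\sigma$ be calibrated, and put $s=a/2$. We first bound the probability of $\{\rho>s,\ \sigma\ge\rho+c-b\}$. We may assume $s\in I$, since otherwise this event is null.

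Apply the supermartingale property to $B^h+B^{-h}$, where $B^h$ is defined by \eqref{eq:B} with $\rho$ in place of $\sigma$. Using also $\delta^2_hV\ge0$, we find
\begin{align*}
\E\bigl[\delta^2_hG_r(\rho,X_\rho)\one_{\{\rho>s\}}\bigr]
&\le\E\bigl[\delta^2_hV(\rho,X_\rho)\one_{\{\rho>s\}}\bigr]
\le\E\bigl[\delta^2_hV(s,X_s)\bigr]\\
&=M|h|^2+\delta_h^2P_sW(s,\cdot)(0)\le\bigl(M+L/\sqrt s\bigr)|h|^2.
\end{align*}
The last step holds because the second directional derivatives of $P_sf$ are at most $L/\sqrt s$ when $f$ is $L$-Lipschitz. Sum over $h=\eps e_i$ and let $\eps\downarrow0$. Lemma~\ref{lem:lattice}(b) and Fatou's lemma give
\[
\P(\rho>s,\ \pi_\rho\notin r\Z^d)\le d\,(M+L/\sqrt s)/\Lambda.
\]

On $\{\pi_\rho\in r\Z^d\}$, Proposition~\ref{prop:key} and $d\ge2$ provide an $\Fc_\rho$-measurable unit vector $e$ with $e\cdot(\pi_\sigma-\pi_\rho)=0$. Thus $|e\cdot(X_\sigma-X_\rho)|\le2L/M$, and on this event
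\[
\E[\sigma-\rho\mid\Fc_\rho]=\E\bigl[(e\cdot(X_\sigma-X_\rho))^2\mid\Fc_\rho\bigr]\le4L^2/M^2.
\]
By Markov's inequality, $\P(\rho>s,\ \sigma\ge\rho+c-b)$ is at most the right-hand side of \eqref{eq:bound}.

Finally, the inequality $\min\{x,y\}\le\sqrt{xy}$ and (R1) give
\[
\beta_{a,b,c}(\tau)^2\le\int_0^1\!\!\int_0^1\P(a\le\tau^u\le b,\ \tau^w\ge c)\,du\,dw.
\]
The integrand vanishes unless $u<w$ and $\tau^u>0$ a.s. For almost every such pair, the bound above applies to $\rho=\tau^u$ and $\sigma=\tau^w$.
\end{proof}

\subsection{Limiting arguments}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Fix $k\ge1$ and rationals $0<a<b<c$. Call a reward \emph{good} if $\beta_{a,b,c}(\tau)<1/k$ for each of its optimizers with $\E[\tau]\le k$, whatever the target law. Lemma~\ref{lem:stab} and the upper semicontinuity of $\beta_{a,b,c}$ have the following consequence:
\begin{equation}\label{eq:good}
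\text{if $F_n\to F$ as in Lemma~\ref{lem:stab} and $F$ is good, then $F_n$ is good for large $n$.}
\end{equation}
In particular, the good rewards form an open subset of $\mathcal E$.

To prove density, let $F\in\mathcal E$ be smooth with compact support. Choose first $M$ and then $\Lambda$ so large that the right-hand side of \eqref{eq:bound} is less than $k^{-2}$. Then $F_r$ is good for all small $r$. Set $F_n=\chi_n\,(F_r*\eta_n)$. Here $\eta_n$ is a sequence of mollifiers in $x$, and $\chi_n\to1$ is a sequence of smooth cut-offs, bounded in $C^2$. In the time-dependent case the cut-off is in both variables. The $F_n$ belong to $\mathcal E$, are uniformly bounded and equi-Lipschitz, and converge pointwise to $F_r$. By \eqref{eq:good} they are eventually good. Moreover,
\[
\limsup_{n\to\infty}\|F_n-F\|_{\mathcal E}\le C\sup_t\|F_r(t,\cdot)-F(t,\cdot)\|_{C^\gamma},
\]
with $C$ independent of $r$. By Lemma~\ref{lem:lattice}(a), the good rewards are dense.

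The intersection of these open dense sets over all $k,a,b,c$ is a dense $G_\delta$ by Baire's theorem. Each of its elements satisfies the hypothesis of Lemma~\ref{lem:crit}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:twist} and~\ref{thm:one}}\label{sec:other}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
(i) Fix $\mu\in\Mc$ and an optimal $M$-semiconvex $W$. Every $\partial G(t,x)$ contains a limit of gradients and so meets $S$. Let $\pi(t,x)$ be the lexicographically smallest point of $\partial G(t,x)\cap S$. We claim that any calibrated $0<\tau\le\sigma$ coincide.

Let $S_0$ be the countable set of non-extreme points of $S$. By Proposition~\ref{prop:key}, the conditional law of $\pi_\sigma$ given $\Fc_\tau$ is carried by $S$ and has barycentre $\pi_\tau\in S$. If $\pi_\tau\notin S_0$, this law is a Dirac mass by extremality. If $\pi_\tau\in S_0$, it is carried by a line through $\pi_\tau$. That line contains at most one other point of $S$, so the law is again a Dirac mass. Hence $\pi_\sigma=\pi_\tau=:p$ a.s.

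Put $a(t)=-G^*(t,p)-\psi_M(t)$. Since $p$ is a subgradient at both stopping points,
\[
V(\tau,X_\tau)=p\cdot X_\tau+a(\tau),\qquad V(\sigma,X_\sigma)=p\cdot X_\sigma+a(\sigma).
\]
The martingale property of $V$ up to $\sigma$ gives $\E[a(\sigma)\mid\Fc_\tau]=a(\tau)$. On the other hand, for every $t>\tau$ with $\psi(t)<\infty$,
\[
V(\tau,X_\tau)\ge P_{t-\tau}G(t,\cdot)(X_\tau)-\psi_M(t)>p\cdot X_\tau+a(t).
\]
The last inequality is strict because $G(t,x)\ge p\cdot x-G^*(t,p)$ and $G(t,\cdot)$ is not affine. Thus $a(\sigma)<a(\tau)$ on $\{\sigma>\tau\}$, and this event must be null. The claim follows.

By (R1), every optimizer is now a mixture of $0$ and a single positive pure stopping time. So all $\beta_{a,b,c}$ vanish, and Lemma~\ref{lem:crit} applies. Since $G(t,x)=\max_{p\in S}(p\cdot x-G^*(t,p))$, the section of \eqref{eq:R} at time $t$ is
\[
\bigcup_{p\in S}\{x:V_+(t,x)\le p\cdot x-G^*(t,p)-\psi_M(t)\},
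\]
and each of these sets is closed and convex.

(ii) Write the three points as $p-ae$, $p$ and $p+be$, with $|e|=1$ and $a,b>0$. With $y=e\cdot x$, let
\[
F(x)=p\cdot x+\max\{-ay-a^2,\ 0,\ by-b^2\}.
\]
The maximum is at most $y^2/4$, with equality exactly when $y\in\{-2a,0,2b\}$. Hence $\E[F(X_\tau)]\le\E[\tau]/4$ for all $\tau$. Equality holds for the exit time $\tau_1$ of $e\cdot X$ from $(-2a,2b)$, and also for $\tau_2=\tau_1\wedge\inf\{t\ge1:e\cdot X_t=0\}$. The equal mixture of $\tau_1$ and $\tau_2$ is an optimizer for its law, and it is not pure.
\end{proof}

For Theorem~\ref{thm:one} we need to stop a linear Brownian motion slowly on a given compact set. Let $p_t$ be the heat kernel, and let $|J|$ denote Lebesgue measure.

\begin{lemma}\label{lem:soft}
Let $d=1$ and $\ell>0$. Put $c_0=\min\{p_t(y):1\le t\le2,\ |y|\le\ell+1\}$ and $\eta=c_0/6$. Let $C\subset[1,2]\times[-\ell,\ell]$ be compact, with time projection $J$. Let $\theta\le3$ be a pure stopping time whose law has density at most $\eta$ on $[0,3)$. Then there is a randomized stopping time $\theta'\le\theta$ such that
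\begin{enumerate}
\item[(a)] almost surely, $\theta'=\theta$ or $(\theta',X_{\theta'})\in C$;
\item[(b)] the law of $\theta'$ has density at most $2\eta$ on $[0,3)$, and $\P(\theta'\in J)\ge\eta c_0|J|/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\in J$ let $x(t)$ be the smallest point of the section $C_t$. For $0<\eps<1$, let $\zeta_\eps$ be the time at which
\[
\frac{\eta}{2\eps}\int_0^\cdot\one_{\{t\in J,\ |X_t-x(t)|<\eps\}}\,dt
\]
reaches an independent standard exponential level. The law of $\zeta_\eps$ has density at most $\eta$ on $[0,\infty)$, so that of $\theta_\eps=\theta\wedge\zeta_\eps$ has density at most $2\eta$ on $[0,3)$. Let $t\in[1,2]$. By the strong Markov property, the density of $X_t$ on $\{\theta_\eps>t\}$ at a point $y$ with $|y|\le\ell+1$ is at least
\[
p_t(y)-2\eta\int_0^t\frac{ds}{\sqrt{2\pi(t-s)}}\ge c_0-3\eta=c_0/2.
\]
Consequently,
\[
\P(\theta_\eps\in J)\ge\P(\zeta_\eps<\theta)=\frac\eta{2\eps}\int_J\P(\theta_\eps>t,\ |X_t-x(t)|<\eps)\,dt\ge\eta c_0|J|/2.
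\]
Take a weak limit point $(X,\theta,\theta')$ of $(X,\theta,\theta_\eps)$ as $\eps\downarrow0$. Since $C$ and $J$ are closed, (a) and (b) follow from the portmanteau theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
For $t\le3$, set $\varphi(t,x)=F(x)-P_{3-t}F(x)$ and $m(t)=\sup_x\varphi(t,x)$. We have $m(t)>0$ for $t<3$. Otherwise $F(X_{k(3-t)})$, $k\ge0$, would be a bounded submartingale. It would converge a.s., and recurrence of the Gaussian random walk would force $F$ to be constant, hence zero.

The function $m$ is continuous, and $\varphi$ tends to $0$ as $|x|\to\infty$, uniformly in $t$. Therefore
\[
C=\{(t,x):1\le t\le2,\ \varphi(t,x)=m(t)\}
\]
is compact and projects onto $[1,2]$. Choose $\ell$ with $C\subset[1,2]\times[-\ell,\ell]$. For a stopping time $\tau$ with values in $[1,2]\cup\{3\}$,
\begin{equation}\label{eq:up}
\E[F(X_\tau)]=P_3F(0)+\E[\varphi(\tau,X_\tau)]\le P_3F(0)+\E[m(\tau)],
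\end{equation}
with equality if and only if a.s.\ $\tau=3$ or $(\tau,X_\tau)\in C$.

Apply Lemma~\ref{lem:soft} to $C$ and $\theta\equiv3$. Let $\tau_0$ equal the resulting $\theta'$ with probability $c_0/8$, and equal $3$ otherwise. Its law $\mu$ charges $[1,2]$ and has density at most $\eta c_0/4$ on $[0,3)$. Since $\tau_0$ gives equality in \eqref{eq:up}, so does every optimizer of $(F,\mu)$.

Suppose that an optimizer $\tau$ is the hitting time of a closed set $\Rc$. Then $(\tau,X_\tau)\in\Rc\cap C$ on $\{\tau<3\}$. The time projection $J$ of $\Rc\cap C$ thus satisfies $\mu(J)>0$, and hence $|J|>0$. Apply Lemma~\ref{lem:soft} to $\Rc\cap C$ and $\theta=\tau$. As $\tau$ is the first hit of $\Rc$, property (a) forces $\theta'=\tau$. Property (b) then gives
\[
\eta c_0|J|/2\le\mu(J)\le\eta c_0|J|/4,
\]
a contradiction.
\end{proof}

\appendix

\section{Duality and compactness}\label{app:dual}

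\begin{proof}[Proof of Lemma~\ref{lem:os}]
Suppose first that $\sigma\le T$ for some $T\in I$. By \eqref{eq:mono}, $|W(t,x)|\le C(1+|x|)$ for $t\le T$. The times at which $W(t,\cdot)\ne W_+(t,\cdot)$ form a countable set, because $W$ has one-sided limits in $t$ and is equicontinuous in $x$. Let $D_n\ni T$ be finite sets increasing to a dense subset of $[0,T]$ that contains all such times up to $T$. Put
\[
\sigma_n=\min\{t\in D_n:t\ge\sigma\},\qquad \rho_n=\sigma_n\wedge\min\{t\in D_n:t>\rho\}.
\]
Discrete optional sampling gives $\E[W(\sigma_n,X_{\sigma_n}+h)\mid\Fc_\rho]\le\E[W(\rho_n,X_{\rho_n}+h)\mid\Fc_\rho]$. The left integrand converges to $W(\sigma,X_\sigma+h)$. On $\{\rho<\sigma\}$ the right one converges to $W_+(\rho,X_\rho+h)$. Dominated convergence proves the claim.

In general, \eqref{eq:mono} gives
\[
W(\sigma,X_\sigma+h)\le W(\sigma\wedge T,X_{\sigma\wedge T}+h)+\one_{\{\sigma>T\}}\Bigl(\omega(\sigma)+\omega_0\bigl(2\sup_{t\le\sigma}|X_t|\bigr)\Bigr).
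\]
If $\sup I\notin I$, the last term tends to $0$ in $L^1$ as $T\uparrow\sup I$. Apply the first case to $\rho\wedge T$ and $\sigma\wedge T$, and pass to the limit.
\end{proof}

\begin{lemma}\label{lem:helly}
Let $F_n\to F$ pointwise, with common modulus $\omega_0$. Let $W_n$ be dual functions, with prices $\psi_n$ relative to $F_n$. There are a subsequence and a dual function $W$, left-continuous in $t$, whose price relative to $F$ satisfies
\[
\psi(t)\le\liminf_{n}\psi_n(t_n)\qquad\text{whenever }t_n\to t.
\]
Lipschitz and semiconvexity bounds in $x$ that are common to the $W_n$ pass to $W$.
\end{lemma}

\begin{proof}
By \eqref{eq:mono}, $W_n(t,x)\le\omega(t)+\omega_0(|x|)$. The Arzel\`a--Ascoli theorem gives a subsequence along which $W_n(q,\cdot)$ converges locally uniformly for every rational $q\ge0$. The limit $W_\infty(q,\cdot)$ is finite or identically $-\infty$. The defining inequalities of a dual function and the first inequality of \eqref{eq:mono} pass to $W_\infty$. We may therefore set $W(0,\cdot)=W_\infty(0,\cdot)$ and $W(t,\cdot)=\lim_{q\uparrow t}W_\infty(q,\cdot)$ for $t>0$. This is a left-continuous dual function with the stated bounds.

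Let $t_n\to t$. For a rational $q<t$, or for $q=t=0$, we eventually have $W_n(t_n,x)\le W_n(q,x)+\omega(t_n-q)$. Hence $\limsup_nW_n(t_n,x)\le W(t,x)$, and so $\liminf_n\psi_n(t_n)\ge F(t,x)-W(t,x)$ for every $x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
Let $\phi_1(t)=t$, and let $\phi_2,\phi_3,\dots$ be bounded continuous functions that determine weak convergence on $\R_+$. Define
\[
v_n=\sup_\tau\Bigl\{\E[F(\tau,X_\tau)]-n\sum_{i\le n}\Bigl|\E[\phi_i(\tau)]-\int\phi_i\,d\mu\Bigr|\Bigr\}\ge v(F,\mu),
\]
where $\tau$ runs over all randomized stopping times. Since $\E|F(\tau,X_\tau)|\le C(1+\E[\tau])$, the number $v_n$ is finite for large $n$. For the same reason, $1/n$-maximizers $\tau_n$ satisfy $\E[\phi_i(\tau_n)]\to\int\phi_i\,d\mu$ for every $i$. Their laws thus converge to $\mu$ together with their means, and $F(\tau_n,X_{\tau_n})$ is uniformly integrable. By (R2), a limit point $\tau$ has law $\mu$ and $\E[F(\tau,X_\tau)]\ge\lim_nv_n$. So $\tau$ is an optimizer and $v_n\downarrow v(F,\mu)$.

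Write the penalty as a maximum over coefficients in $[-n,n]^n$. The objective is then affine in the coefficients and in the law of $(X,\tau)$, and the coefficients range over a compact convex set. The minimax theorem gives a linear combination $f_n$ of $1,\phi_1,\dots,\phi_n$ with
\[
\sup_\tau\E[F(\tau,X_\tau)-f_n(\tau)]=0,\qquad \int f_n\,d\mu=v_n.
\]
Let
\[
W_n(t,x)=\sup_{\rho\in\TT\text{ bounded}}\E[F(t+\rho,x+X_\rho)-f_n(t+\rho)].
\]
By (R1) and truncation, $W_n(0,0)=0$. Being a supremum of averages of translates, $W_n$ inherits every modulus of continuity in $x$ and every semiconvexity bound of $F$. Waiting from time $s$ to time $t$ and then stopping almost optimally shows that $W_n(s,\cdot)\ge P_{t-s}W_n(t,\cdot)$. The almost optimal rule can be taken constant on small cells, by uniform continuity in $x$. Thus $W_n$ is a dual function, and its price is at most $f_n$.

Apply Lemma~\ref{lem:helly}. The prices are bounded below by $-C(1+t)$, so Fatou's lemma gives $\int\psi\,d\mu\le v(F,\mu)$. The reverse inequality is \eqref{eq:weak}.
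\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
By (R2) we may assume that $\tau_n\to\tau$, where $\tau$ has some law $\mu$ with mean at most $k$. Then $\E[F_n(\tau_n,X_{\tau_n})]\to\E[F(\tau,X_\tau)]$. Apply Lemma~\ref{lem:helly} to optimal dual functions for $(F_n,\mu_n)$. Their prices are uniformly bounded below. Skorokhod's representation and Fatou's lemma give
\[
\int\psi\,d\mu\le\liminf_n\int\psi_n\,d\mu_n=\E[F(\tau,X_\tau)].
\]
By \eqref{eq:weak}, $\tau$ is an optimizer.
\end{proof}

\section{Technical lemmas}

\subsection{The diffusion coefficient of the gradient}

\begin{lemma}\label{lem:ident}
Let $V$ be finite on $I\times\R^d$, convex in $x$ and non-increasing in $t$, and let $\sigma$ be a stopping time with values in $I$. Let $N=N_0+\int Z\,dX$ be an $L^2$-bounded martingale such that, for each $t>0$, $N_t\in\partial V(t,X_t)$ a.s.\ on $\{t<\sigma\}$. Then, for almost every $t$, $Z_t=D^2V(t,X_t)$ a.s.\ on $\{t<\sigma\}$.
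\end{lemma}

\begin{proof}
By monotonicity, $\partial_tV$ exists almost everywhere. Translations are continuous for local convergence in measure. Hence, for each $y\in\R^d$,
\[
\delta^{-1}\bigl[V(t+\delta,x+\sqrt\delta y)-V(t,x+\sqrt\delta y)\bigr]\longrightarrow\partial_tV(t,x)\qquad(\delta\downarrow0)
\]
locally in measure in $(t,x)$. Adding the Alexandrov expansion of $V(t,\cdot)$, we obtain, in the same sense,
\[
\delta^{-1}\bigl[V(t+\delta,x+\sqrt\delta y)-V(t,x)-\sqrt\delta\,\nabla V(t,x)\cdot y\bigr]\longrightarrow\partial_tV(t,x)+\tfrac12y\cdot D^2V(t,x)y.
\]
Along a sequence $\delta\downarrow0$ this holds for almost every $(t,x)$ and all rational $y$. The left-hand side is convex in $y$ and the limit is smooth in $y$. By \cite[Theorems 10.8 and 24.5]{Ro}, the subgradients converge locally uniformly in $y$:
\begin{equation}\label{eq:grad}
\delta^{-1/2}\bigl[\partial V(t+\delta,x+\sqrt\delta y)-\nabla V(t,x)\bigr]\longrightarrow D^2V(t,x)y.
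\end{equation}

Put $\xi_\delta=\delta^{-1/2}(X_{t+\delta}-X_t)$, a standard normal vector independent of $\Fc_t$. By continuity of translations in $L^2$,
\[
\int_0^\infty\delta^{-1}\,\E\int_t^{t+\delta}|Z_s-Z_t|^2\,ds\,dt\longrightarrow0.
\]
Along a further subsequence and for almost every $t$, it follows that $\delta^{-1/2}(N_{t+\delta}-N_t)-Z_t\xi_\delta\to0$ in $L^2$. On $\{t<\sigma\}$ we have $t+\delta<\sigma$ eventually, so \eqref{eq:grad} shows that $\delta^{-1/2}(N_{t+\delta}-N_t)-D^2V(t,X_t)\xi_\delta\to0$ in probability there. Thus $(Z_t-D^2V(t,X_t))\xi_\delta\to0$ in probability on $\{t<\sigma\}$. The matrix is $\Fc_t$-measurable, so it vanishes.
\end{proof}

\subsection{Polarity of points}

A planar martingale with a continuous and uniformly elliptic diffusion coefficient can hit a point; this goes back to Gilbarg and Serrin \cite{GS}. The next lemma shows that it cannot if the coefficient is a semimartingale.

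\begin{lemma}\label{lem:polar}
Let $K$ be a c\`adl\`ag $(\Fc_t)$-semimartingale on $[t_0,\infty)$ with values in the $2\times d$ matrices. Let $Y$ be a continuous adapted process in $\R^2$ with $dY=K\,dX$. Almost surely, there is no $t>t_0$ such that $Y_t=0$ and $K_{t-}$ has rank two.
\end{lemma}

\begin{proof}
Let $\mathcal K_m$ be the compact set of matrices $k$ for which the eigenvalues of $kk^\top$ lie in $[1/m,m]$. For a rational $q>t_0$ put
\[
\theta=\inf\{t\ge q:K_t\notin\mathcal K_m\},\qquad \zeta=\inf\{t\ge q:Y_t=0\}.
\]
Suppose that a time $t$ as in the statement exists. Then $K$ stays in some $\mathcal K_m$ on an interval $(t-\eta,t)$. The quadratic variation of $Y$ increases there, so $Y_q\ne0$ for some rational $q$ in this interval. It is thus enough to show that, for fixed $q$ and $m$, the event $\Omega_0=\{Y_q\ne0,\ \zeta\le\theta,\ \zeta<\infty\}$ is null.

Write $dK=\Gamma\,dX+dA$, where $\int|\Gamma|^2dt$ is locally finite and $A$ has locally finite variation. Consider
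\[
f(k,y)=\tfrac12\log\bigl(y\cdot(kk^\top)^{-1}y\bigr),\qquad y\ne0.
\]
The function $f(k,y)-\log|y|$ is smooth and homogeneous of degree zero in $y$. So, uniformly over $k\in\mathcal K_m$, the function $f$ is Lipschitz in $k$, its first two derivatives in $k$ are bounded, and $|\partial_y\partial_kf|\le C/|y|$. Moreover, $|k^\top\partial_yf|\ge c/|y|$. Since $\log|y|$ is harmonic in the plane, $\operatorname{tr}(kk^\top\partial_y^2f)=0$.

Let $U_t=\int_q^t(K^\top\partial_yf)\cdot dX$ for $q\le t<\zeta\wedge\theta$. It\^o's formula gives
\[
f(K_t,Y_t)=U_t+\int_q^tO\Bigl(\frac{|\Gamma_s|}{|Y_s|}\Bigr)ds+E_t.
\]
Here $E$ consists of the initial value, a stochastic integral with integrand $O(|\Gamma|)$, a term $\int O(|\Gamma|^2)\,ds$, and terms bounded by a multiple of the variation of $A$. These last terms include the jumps. Hence $E$ is bounded on $[q,\zeta)$, a.s.\ on $\Omega_0$. Since $\langle U\rangle_t\ge c^2\int_q^t|Y_s|^{-2}ds$, the Cauchy--Schwarz inequality yields a finite random constant $C'$ with
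\[
f(K_t,Y_t)\ge U_t-C'\bigl(1+\langle U\rangle_t^{1/2}\bigr),\qquad q\le t<\zeta.
\]

On $\Omega_0$ the left-hand side tends to $-\infty$ as $t\uparrow\zeta$. But $U$ is a time-changed Brownian motion. If $\langle U\rangle$ stays bounded, then $U$ converges. Otherwise $\limsup_{t\uparrow\zeta}U_t/\langle U\rangle_t^{1/2}=+\infty$ by the law of the iterated logarithm. In neither case does the right-hand side tend to $-\infty$. So $\P(\Omega_0)=0$.
\end{proof}

\end{document}
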